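\documentclass[a4paper, DIV=12, 11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\VConv}{VConv}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\MA}{MA}

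\setkomafont{title}{\normalfont\Large}
\title{Finite determination of invariant valuations on convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Knoerr, a continuous, dually epi-translation invariant and unitarily invariant valuation of degree $k$ on convex functions is determined by its restrictions to finitely many $k$-dimensional subspaces. It is shown that the unitary group may be replaced by a compact group $G\subset\OO(n)$ if and only if $G$ has an orbit of codimension at most $k$. Finitely many such restrictions bound the Fourier transforms of all others if and only if every nonzero orbit has codimension at most $k$, and they bound all others in norm if and only if $G$ is transitive on the sphere. For the first two properties, the least admissible dimension of the subspaces is computed for every compact group. All determining families are characterized. For the unitary group, a single generic subspace of dimension $k+1$ turns out to be sufficient.
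\end{abstract}

\section{Introduction}

A basic way to identify a valuation is to restrict it to subspaces. Let $\Val_k(\R^n)$ be the space of continuous, translation invariant, $k$-homogeneous valuations on convex bodies. Klain \cite{Klain} proved that an even element of this space is determined by its restrictions to the members of the Grassmannian $\Gr_k=\Gr_k(\R^n)$. In the presence of symmetry, far fewer subspaces may be needed. Alesker \cite{Alesker00} showed that the continuous, translation invariant valuations which are invariant under a compact group of rotations form a finite dimensional space precisely when the group is transitive on the sphere. For the group $\U(n)$, Bernig and Fu \cite{BF} showed that the subspaces
\[
E_{k,q}=\C^q\times\R^{k-2q}\subset\C^n,\qquad \max(0,k-n)\le q\le\lfloor k/2\rfloor,
\]
suffice. A result for a non-transitive group is due to Brauner, Hofst\"atter and Ortega-Moreno \cite{BHO}: an $\SO(n-1)$-invariant element of $\Val_k(\R^n)$ is determined by its restriction to one $(k+1)$-dimensional subspace containing the axis.

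This article concerns the corresponding question for the space $\Conv(\R^n,\R)$ of finite convex functions, with the topology of locally uniform convergence. A map $\mu:\Conv(\R^n,\R)\to\C$ is a valuation if $\mu(f\vee h)+\mu(f\wedge h)=\mu(f)+\mu(h)$ whenever the pointwise minimum $f\wedge h$ is convex. It is dually epi-translation invariant if adding an affine function to the argument does not change its value. We write $\VConv_k(\R^n)$ for the space of continuous valuations with this property that satisfy $\mu(tf)=t^k\mu(f)$ for $t\ge0$. For a compact group $G\subset\OO(n)$, the subspace $\VConv_k(\R^n)^G$ consists of those $\mu$ with $\mu(f\circ g)=\mu(f)$ for all $g\in G$. The \emph{restriction} of $\mu$ to a subspace $F$ is the valuation
\[
\mu|_F(f):=\mu(f\circ\pi_F),\qquad f\in\Conv(F,\R),
\]
where $\pi_F$ is the orthogonal projection. Colesanti, Ludwig and Mussnig \cite[Theorem 5]{CLMhom} described the valuations of top degree. By their result, for $E\in\Gr_k$ there is a unique $\phi_{\mu,E}\in C_c(E)$ such that
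\[
\mu|_E(f)=\int_E\phi_{\mu,E}\,d\MA_E(f),
\]
where $\MA_E$ is the real Monge--Amp\`ere operator on $E$. Taken together, these densities determine $\mu$, see \cite[Theorem 3]{KnU} and \cite{CLMIV}. In particular, one subspace is enough for $G=\SO(n)$. The unitary group has infinitely many orbits on most Grassmannians, and yet the following holds.

\begin{theorem}[Knoerr \cite{KnU} Theorem 1]\label{thm:Knoerr}
If $\mu\in\VConv_k(\C^n)^{\U(n)}$ restricts to zero on each of the spaces $E_{k,q}$, then $\mu=0$.
\end{theorem}

Knoerr deduces this from a classification of the smooth $\U(n)$-invariant valuations, which he extended to all continuous ones in \cite{KnU2}. It is natural to ask for which groups such a finite family exists, and how well it controls the valuation. We answer these questions for all compact groups, without classifying any valuations.

\subsection{Main results}

Let $1\le k\le n-1$ and let $G\subset\OO(n)$ be compact. We call a family $\E$ of subspaces of dimension at least $k$ \emph{determining} if no nonzero $\mu\in\VConv_k(\R^n)^G$ restricts to zero on all of its members. For a quantitative version, consider the norm
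\[
\|\mu\|_\F:=\sup_{E\in\Gr_k}\ \sup_{\xi\in E}|\hat\phi_{\mu,E}(\xi)|,
\]
where the hat denotes the Fourier transform on $E$. This norm does not increase under restriction. A finite family $\E$ is \emph{norming} with constant $C$ if
\[
\|\mu\|_\F\le C\max_{F\in\E}\|\mu|_F\|_\F\qquad\text{for all }\mu\in\VConv_k(\R^n)^G.
\]

\begin{maintheorem}\label{main:k}
\begin{enumerate}
\item There is a finite determining family in $\Gr_k$ if and only if some orbit of $G$ in $\R^n$ has codimension at most $k$.
\item There is a finite norming family in $\Gr_k$ if and only if every orbit of $G$ in $\R^n\setminus\{0\}$ has codimension at most $k$.
\item There are $E_1,\dots,E_r\in\Gr_k$ and $C>0$ such that
\begin{equation}\label{eq:sup}
\sup_{E\in\Gr_k}\|\phi_{\mu,E}\|_\infty\le C\max_{1\le i\le r}\|\phi_{\mu,E_i}\|_\infty\qquad\text{for all }\mu\in\VConv_k(\R^n)^G
\end{equation}
if and only if $G$ is transitive on the unit sphere.
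\end{enumerate}
\end{maintheorem}

Thus the finiteness in Theorem \ref{thm:Knoerr} does not depend on transitivity. It holds, for instance, for $\U(p)\times\U(q)$ on $\C^{p+q}$ in all degrees $k\ge2$, and for the diagonal torus on $\C^n$ in all degrees $k\ge n$. Alesker's condition reappears only in part 3. The three conditions are different: for $\SO(3)$ acting on traceless symmetric $(3\times3)$-matrices, the first holds for $k\ge2$, the second for $k\ge3$, and the third fails.

If the conditions in parts 1 and 2 fail, one has to pass to larger subspaces, and we determine exactly how large. Let $\g$ be the Lie algebra of $G$. For $x\in\R^n$ let $G_x$ be the stabilizer, $\g_x$ its Lie algebra, and $N_x=(\g x)^\perp$ the normal space of the orbit. Set
\[
c(x):=\dim N_x,\qquad s(x):=\dim\{v\in N_x:\g_xv=0\},
\]
\[
c_G:=\min_{x\in\R^n}c(x),\qquad m_k(G):=\max_{x\in\R^n}\ \min\{c(x),\,s(x)+k\}.
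\]

\begin{maintheorem}\label{main:m}
Let $k\le m\le n$.
\begin{enumerate}
\item There is a finite determining family in $\Gr_m$ if and only if $m\ge c_G$. In this case, almost every family of $r_k(G)$ elements of $\Gr_m$ is determining, where $r_k(G)\le\frac1n\binom nk\binom n{k-1}$ is defined in \eqref{eq:r} below.
\item There is a finite norming family in $\Gr_m$ if and only if $m\ge m_k(G)$. In this case, there is one for every constant $C>1$.
\end{enumerate}
\end{maintheorem}

For the torus on $\C^n$, a point with $j$ vanishing coordinates has $c(x)=n+j$ and $s(x)=n-j$, so that $c_G=n$ and $m_k(G)=n+\lfloor k/2\rfloor$. For $\SO(n-1)$ one finds $m_k(G)=k+1$, which is the dimension occurring in \cite{BHO}.

Our next result decides whether a given family is determining. For $E\in\Gr_k$ let $e_E$ be a unit simple $k$-vector spanning $E$. Let $\Q$ be the finite dimensional space of functions on $\Gr_k$ obtained by evaluating complex quadratic forms at $e_E$. Real simple $k$-vectors are Zariski dense among complex ones, so each $Q\in\Q$ is well defined on complex simple $k$-vectors, and it makes sense to say that $Q$ vanishes at a complex subspace. For $\xi\in\R^n\setminus\{0\}$ put $\Gr_\xi:=\{E\in\Gr_k:\xi\in E\}$. A set of real or complex $k$-dimensional subspaces through $\xi$ is called \emph{separating} if each $G_\xi$-invariant $Q\in\Q$ that vanishes on this set vanishes on $\Gr_\xi$. Given a family $\E$, let
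\[
X:=\{E\in\Gr_k:E\subset gF\text{ for some }g\in G,\ F\in\E\},
\]
and let $\overline X$ be its Zariski closure in the complex Grassmannian. We denote by $X_\xi$ and $\overline X_\xi$ the sets of members of $X$ and $\overline X$ that contain $\xi$. Smoothness and support of valuations are recalled in Section \ref{sec:symbols}.

\begin{maintheorem}\label{main:criterion}
\begin{enumerate}
\item An arbitrary family $\E$ is determining if and only if $\overline X_\xi$ is separating for almost every $\xi\in\R^n$.
\item For a finite family $\E$, the following are equivalent:
\begin{enumerate}
\item $X_\xi$ is separating for almost every $\xi\in\R^n$.
\item Every $\mu\in\VConv_k(\R^n)^G$ whose restrictions to the members of $\E$ are smooth is itself smooth.
\end{enumerate}
Norming families satisfy these conditions. If they hold, $K$ is a $G$-invariant compact convex set and $\mu\in\VConv_k(\R^n)^G$, then $\supp\mu\subset K$ if and only if $\supp\mu|_F\subset\pi_FK$ for all $F\in\E$.
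\end{enumerate}
\end{maintheorem}

For trivial $G$, part 1 describes all sets of subspaces that can replace $\Gr_k$ in \cite[Theorem 3]{KnU}. If in addition $k=1$, it is the compactly supported form of the sharp Cram\'er--Wold theorem \cite{CFR}, and our use of Taylor expansions and of polynomials vanishing on the given subspaces follows the classical argument for that case. Uniqueness from small subsets of the Grassmannian was studied for convex bodies by Faifman \cite{Faifman}.

Finally, we return to the unitary group. Let $J$ be the complex structure of $\C^n$. For a real subspace $E$ set $J_E:=\pi_EJ|_E$ and $p_E(t):=\det(\Id_E+tJ_E)$. Let $d_{n,k}:=\lfloor\min(k,2n-k)/2\rfloor+1$ be the number of the spaces $E_{k,q}$.

\begin{maintheorem}\label{main:unitary}
Let $G=\U(n)$ act on $\C^n$, where $n\ge2$, and let $1\le k\le 2n-1$.
\begin{enumerate}
\item A family $\E$ is determining if and only if the polynomials
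\[
p_E(t)+t\,p_{E'}(t),\qquad E'\subset E\subset F\in\E,\quad\dim E=k,\quad\dim E'=k-1,
\]
span a space of dimension $\min(k,2n-k+1)$. Every finite determining family is norming.
\item A determining family of $k$-dimensional subspaces has at least $d_{n,k}$ members.
\item A single subspace $F$ of dimension $k+1$ is determining if and only if $J_F^2$ has $d_{n,k}$ distinct eigenvalues. This is the case for almost every $F$.
\end{enumerate}
\end{maintheorem}

We do not compute the least size of a determining family for every group. For $m=k\ge c_G$ it lies between $\dim\Q^G$ and $r_k(G)$, and both bounds are attained by examples. We also leave open the least dimension for which a finite family as in Theorem \ref{main:criterion}(2) exists. It lies between $\max(k,c_G)$ and $m_k(G)$.

\subsection{Plan of the article}

In Section \ref{sec:symbols} we encode a valuation by the Fourier transforms of its densities. The essential input is Knoerr's Paley--Wiener--Schwartz theorem \cite{KnPWS}, which shows that for a fixed frequency these depend quadratically on the subspace. Theorem \ref{main:criterion} is proved in Section \ref{sec:criteria}. Section \ref{sec:orbits} contains the geometric argument that produces the number $m_k(G)$. Theorems \ref{main:k}, \ref{main:m} and \ref{main:unitary} are proved in Section \ref{sec:proofs}. We freely use the slice theorem and the principal orbit theorem \cite{Bredon}, as well as elementary properties of semialgebraic sets \cite{BCR}. The latter apply because compact linear groups are real algebraic.

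\section{Dually epi-translation invariant valuations and their symbols}\label{sec:symbols}

In this section $k=n$ is permitted. We write $(\cdot,\cdot)$ for the complex bilinear extension of the scalar product and use the convention $\hat\phi(\xi)=\int\phi(x)e^{-i(\xi,x)}dx$.

\subsection{Restrictions and Goodey--Weil distributions}

A \emph{flag} is a pair $(\xi,E)$ with $\xi\in E\in\Gr_k$. It is a \emph{unit flag} if $|\xi|=1$. The \emph{symbol} of $\mu\in\VConv_k(\R^n)$ is the function on flags given by
\[
\hat\mu(\xi,E):=\hat\phi_{\mu,E}(\xi).
\]
It determines $\mu$. Hence $\mu$ is $G$-invariant if and only if $\hat\mu(g\xi,gE)=\hat\mu(\xi,E)$ for all $g\in G$. The symbol of $\mu|_F$ is the restriction of $\hat\mu$ to the flags in $F$.

By \cite{KnSupp}, there is a unique symmetric, compactly supported distribution $\GW(\mu)$ on $(\R^n)^k$ with $\GW(\mu)[f^{\otimes k}]=\mu(f)$ for all smooth convex $f$. Its support lies in the diagonal, and the corresponding subset of $\R^n$ is $\supp\mu$. It is shown in \cite[Section 2.2]{KnU} that
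\begin{equation}\label{eq:supp}
\supp\mu|_F\subset\pi_F(\supp\mu),\qquad\supp\phi_{\mu,E}\subset\operatorname{conv}(\supp\mu|_E).
\end{equation}
Since $\phi_{\mu,E}(x)$ is a fixed multiple of $\mu(|\pi_E(\cdot)-x|)$, the densities of $\mu$ are uniformly bounded, and $\|\mu\|_\F$ is finite.

For $w=(w_1,\dots,w_k)\in(\C^n)^k$ let $\Sigma w:=w_1+\dots+w_k$ and define $w^\circ\in(\C^n)^k$ by $w_j^\circ:=w_j-\frac1k\Sigma w$. According to \cite[Lemma 2.6]{KnU}, the Fourier--Laplace transform of $\GW(\mu)$ satisfies
\begin{equation}\label{eq:GW}
\F(\GW(\mu))[w]=\frac{(-1)^k}{k!}\,|w_1\wedge\dots\wedge w_k|^2\,\hat\mu(\Sigma w,E)\qquad\text{for }w\in E^k.
\end{equation}

Valuations with a prescribed symbol are obtained as follows. Let $\Delta_I(E)$ be the coordinates of $e_E$, and write $a\in C_c(\R^n,\Q)$ as $a=\sum a_{I,I'}\Delta_I\Delta_{I'}$ with $a_{I,I'}\in C_c(\R^n)$. By \cite[Theorem 1.3]{KnMA}, the expression
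\[
\mu_a(f):=\sum_{I,I'}\int_{\R^n}a_{I,I'}(x)\det\big(\partial_i\partial_jf(x)\big)_{i\in I,j\in I'}\,dx
\]
extends from smooth convex functions to an element of $\VConv_k(\R^n)$. For $f=h\circ\pi_E$, the minor in this formula equals $\Delta_I(E)\Delta_{I'}(E)\det D^2h(\pi_Ex)$. Therefore
\begin{equation}\label{eq:mua}
\phi_{\mu_a,E}(x)=\int_{E^\perp}a(x+y)(E)\,dy,\qquad\hat\mu_a(\xi,E)=\hat a(\xi)(E).
\end{equation}
As $1\in\Q$, this applies in particular to scalar functions $a$.

A valuation $\mu$ is \emph{smooth} if $x\mapsto[f\mapsto\mu(f(\cdot+x))]$ is a smooth map from $\R^n$ to $\VConv_k(\R^n)$, equipped with the topology of uniform convergence on compact sets.

\begin{theorem}[Knoerr \cite{KnPWS} Theorems B, C and D]\label{thm:PWS}
Let $\mu\in\VConv_k(\R^n)$.
\begin{enumerate}
\item There is an entire map $q:\C^n\to\Q$ with $\F(\GW(\mu))[w]=\frac{(-1)^k}{k!}\,q(\Sigma w)(w_1\wedge\dots\wedge w_k)$.
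\item $\mu$ is smooth if and only if $\mu=\mu_a$ for some $a\in C_c^\infty(\R^n,\Q)$.
\item $\mu$ is smooth if there is $R>0$ such that for every $N$ and a suitable constant $C_N$,
\[
|\F(\GW(\mu))[w]|\le C_N(1+|\Sigma w|)^{-N}e^{R|\operatorname{Im}\Sigma w|}\,|w^\circ|^{2(k-1)}\qquad\text{for all }w\in(\C^n)^k.
\]
\end{enumerate}
\end{theorem}

Comparing part 1 with \eqref{eq:GW} gives
\begin{equation}\label{eq:q}
\hat\mu(\xi,E)=q(\xi)(E).
\end{equation}

\subsection{Support and smoothness in terms of the symbol}

\begin{lemma}\label{lem:u}
For $\mu\in\VConv_k(\R^n)$ there are finitely many real simple $(k-1)$-vectors $\beta_j$, homogeneous polynomials $\ell_j$ of degree $2(k-1)$, and compactly supported distributions $u_j$ on $\R^n$ such that
\begin{align}
\hat u_j(\xi)&=|\beta_j\wedge\xi|^2\,\hat\mu(\xi,[\beta_j\wedge\xi]),&&\xi\in\R^n,\label{eq:u1}\\
\F(\GW(\mu))[w]&=\sum_j\ell_j(w^\circ)\,\hat u_j(\Sigma w),&&w\in(\C^n)^k.\label{eq:u2}
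\end{align}
Here $[\beta_j\wedge\xi]$ is the subspace spanned by $\beta_j\wedge\xi$, and \eqref{eq:u1} is read as $0$ if $\beta_j\wedge\xi=0$.
\end{lemma}

\begin{proof}
Consider the space of restrictions of quadratic forms to simple $(k-1)$-vectors. Choose real simple $\beta_j$ such that the evaluations at the $\beta_j$ form a basis of its dual, and let $(R_j)$ be the dual basis. With $\xi=\Sigma w$ we have $w_1\wedge\dots\wedge w_k=w_1^\circ\wedge\dots\wedge w^\circ_{k-1}\wedge\xi$, and so
\[
q(\xi)(w_1\wedge\dots\wedge w_k)=\sum_jR_j(w_1^\circ\wedge\dots\wedge w_{k-1}^\circ)\,q(\xi)(\beta_j\wedge\xi).
\]
If $\beta_j=y_1\wedge\dots\wedge y_{k-1}$, then $q(\xi)(\beta_j\wedge\xi)$ is a constant multiple of $\F(\GW(\mu))[y_1,\dots,y_{k-1},\xi-\sum y_i]$. By the classical Paley--Wiener--Schwartz theorem, it is the Fourier--Laplace transform of a compactly supported distribution $u_j$. This gives \eqref{eq:u2}, and \eqref{eq:u1} follows from \eqref{eq:q}.
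\end{proof}

\begin{corollary}\label{cor:u}
\begin{enumerate}
\item $\supp\mu\subset\bigcup_j\supp u_j$.
\item If $\hat\mu(\xi,\cdot)=0$ on $\Gr_\xi$ for all $\xi$ in a set of positive measure, then $\mu=0$.
\item The following are equivalent: $\mu$ is smooth; $\max_{\Gr_\xi}|\hat\mu(\xi,\cdot)|$ decreases rapidly as $|\xi|\to\infty$; all $u_j$ are smooth.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:u2}, $\GW(\mu)$ is a linear combination of derivatives of the pushforwards of the $u_j$ to the diagonal. This shows 1. Under the assumption of 2, the entire functions $\hat u_j$ vanish by \eqref{eq:u1}. In 3, the first condition implies the second by Theorem \ref{thm:PWS}(2) and \eqref{eq:mua}, and the second implies the third by \eqref{eq:u1}. If $u_j\in C_c^\infty(\R^n)$ for all $j$, then \eqref{eq:u2} yields the estimate in Theorem \ref{thm:PWS}(3).
\end{proof}

\section{Criteria for a given family of subspaces}\label{sec:criteria}

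Fix an $\OO(n)$-invariant inner product on $\Q$. For $\xi\ne0$, let $\Q_\xi\subset\Q$ be the orthogonal complement of the space of elements vanishing on $\Gr_\xi$. The orthogonal projection onto $\Q_\xi$ commutes with $G_\xi$, and it does not change the values at real or complex subspaces through $\xi$. Thus a set is separating if and only if no nonzero element of $\Q_\xi^{G_\xi}$ vanishes on it. By \eqref{eq:q}, for $G$-invariant $\mu$ the function $\hat\mu(\xi,\cdot)$ is the restriction of an element of $\Q_\xi^{G_\xi}$. Since $g\Q_\xi=\Q_{g\xi}$ for $g\in\OO(n)$, the set
\begin{equation}\label{eq:compact}
\Big\{(\xi,Q):|\xi|=1,\ Q\in\Q_\xi,\ \max_{\Gr_\xi}|Q|=1\Big\}
\end{equation}
is compact.

\subsection{Uniqueness}

Let $\mathcal P_d$ be the space of $G$-invariant functions on flags of the form $P(\xi,E)=q(\xi)(E)$, where $q$ is a $\Q$-valued homogeneous polynomial of degree $d$. In particular, $\mathcal P_0=\Q^G$.

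\begin{lemma}\label{lem:poly}
$\E$ is determining if and only if, for every $d$, no nonzero element of $\mathcal P_d$ vanishes at all flags $(\xi,E)$ with $E\in X$.
\end{lemma}

\begin{proof}
If $\mu$ is invariant, then \eqref{eq:q} gives an expansion
\begin{equation}\label{eq:Taylor}
\hat\mu(t\xi,E)=\sum_{d\ge0}t^dP_d(\xi,E),\qquad P_d\in\mathcal P_d.
\end{equation}
If $\mu\ne0$ restricts to zero on $\E$, then all $P_d$ vanish for $E\in X$, and one of them is nonzero. Conversely, suppose that $q$ defines a nonzero $P\in\mathcal P_d$ vanishing for $E\in X$. Let $\psi\in C_c^\infty(\R^n)$ be radial with $\int\psi\ne0$, and put $a=q(-i\partial)\psi$. Then $\mu_a$ has symbol $\hat\psi P$. So it is invariant, nonzero, and restricts to zero on $\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:criterion}(1)]
Let $\mu$ be invariant and restrict to zero on $\E$. Write the map in \eqref{eq:q} as $q=\sum q_d$ with $q_d$ homogeneous of degree $d$. The condition that $q_d(\zeta)$ vanishes at $E$ for all $\zeta\in E$ is Zariski closed in the complex subspace $E$. It holds on $X$, hence on $\overline X$. Therefore $q(\xi)$ vanishes on $\overline X_\xi$, and so does its projection to $\Q_\xi$, which is $G_\xi$-invariant. If $\overline X_\xi$ is separating for almost every $\xi$, then $\mu=0$ by Corollary \ref{cor:u}(2).

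For the converse, associate to $\zeta\in\C^n$ the space $\mathcal N(\zeta)$ of all $Q\in\Q$ vanishing at every $E\in\overline X$ with $\zeta\in E$. By Chevalley's theorem, $\zeta\mapsto\mathcal N(\zeta)$ is a map with constructible graph from $\C^n$ to the disjoint union of the Grassmannians of $\Q$. In characteristic zero, such a map is regular on a dense Zariski open set. Hence there is a polynomial $h\ne0$ such that, on $\{h\ne0\}$, the spaces $\mathcal N(\zeta)$ have a basis depending regularly on $\zeta$. Multiplying this basis by a high power of $h$, we obtain polynomial maps that vanish on $\{h=0\}$. Consequently, if $h(\xi)\ne0$ and $Q\in\mathcal N(\xi)$, there is a polynomial map $q$ with $q(\xi)=Q$ and $q(\zeta)\in\mathcal N(\zeta)$ for all $\zeta$.

Suppose that $\overline X_\xi$ is not separating for some real $\xi\ne0$ with $h(\xi)\ne0$. Choose a $G_\xi$-invariant $Q\in\mathcal N(\xi)$ that does not vanish on $\Gr_\xi$, and take $q$ as above. Let $v_j(\eta)=\gamma_j(|\xi|^2+(\eta,\xi))^j$, where $\gamma_j$ is chosen so that $v_j(g\xi)\,dg$ is a probability measure on $G$. Put
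\[
P^j(\eta,E):=\int_Gv_j(g\eta)\,q(g\eta)(gE)\,dg.
\]
This function on flags belongs to $\bigoplus_d\mathcal P_d$ and vanishes for $E\in X$. The measures $v_j(g\xi)\,dg$ concentrate on $G_\xi$ as $j\to\infty$, so $P^j(\xi,E)\to Q(E)$ for $E\in\Gr_\xi$. Thus some $P^j$ has a nonzero homogeneous component, and $\E$ is not determining by Lemma \ref{lem:poly}.
\end{proof}

\subsection{Finite families}

Now let $\E$ be finite, so that $X$ is compact and semialgebraic. For $\xi\ne0$ define
\[
\kappa(\xi):=\min\Big\{\max_{X_\xi}|Q|:Q\in\Q_\xi^{G_\xi},\ \max_{\Gr_\xi}|Q|=1\Big\}\in[0,1],
\]
where a maximum over the empty set is $0$. The function $\kappa$ is semialgebraic, $G$-invariant and constant on punctured lines through the origin. It is positive at $\xi$ if and only if $X_\xi$ is separating. For invariant $\mu$,
\begin{equation}\label{eq:kappa}
\kappa(\xi)\max_{\Gr_\xi}|\hat\mu(\xi,\cdot)|\le\max_{X_\xi}|\hat\mu(\xi,\cdot)|.
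\end{equation}

\begin{lemma}\label{lem:norming}
$\E$ is norming with constant $C$ if and only if $\kappa\ge1/C$ on $\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
For invariant $\mu$, the number $\max_F\|\mu|_F\|_\F$ is the supremum of $|\hat\mu|$ over the flags with $E\in X$. So the condition is sufficient by \eqref{eq:kappa} and the continuity of the symbol at $\xi=0$.

Conversely, let $Q\in\Q_\xi^{G_\xi}$ and $\delta>0$. Extending $g\xi\mapsto gQ$ from the orbit and averaging, we find a continuous equivariant map $b:\R^n\to\Q$ with $b(\xi)=Q$. Multiply $b$ by an invariant cutoff function equal to $1$ on $G\xi$ and supported close to this orbit. Since $X$ is compact, we can arrange in this way that
\[
|b(\eta)(E)|\le\max_{X_\xi}|Q|+\delta\qquad\text{whenever }\eta\in E\in X.
\]
The map $b$ is a uniform limit of maps $\hat a$ with $a\in C_c^\infty(\R^n,\Q)$, and by averaging we may take $a$ equivariant. Applying the norming inequality to $\mu_a$ and passing to the limit gives $\max_{\Gr_\xi}|Q|\le C(\max_{X_\xi}|Q|+\delta)$. Let $\delta\to0$.
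\end{proof}

\begin{proof}[Proof of Theorem \ref{main:criterion}(2)]
Condition (a) says that $\kappa>0$ almost everywhere. By Lemma \ref{lem:norming}, it holds for norming families.

(a)$\Rightarrow$(b). On the set $\{\kappa>0\}$, the semialgebraic function $y=1/\kappa\ge1$ satisfies an equation $p_0y^d+p_1y^{d-1}+\dots+p_d=0$ with polynomials $p_i$ and $p_0\ne0$. Hence $|p_0|/\kappa\le|p_1|+\dots+|p_d|$ almost everywhere. Let $\mu$ be invariant with smooth restrictions to $\E$. By Corollary \ref{cor:u}(3), applied to these restrictions, the right hand side of \eqref{eq:kappa} decreases rapidly. By \eqref{eq:u1}, so does the continuous function $p_0\hat u_j$. Thus $p_0(-i\partial)u_j$ is smooth. A nonzero differential operator with constant coefficients preserves the convex hull of the singular support of a compactly supported distribution \cite[Section 7.3]{Hormander}. So every $u_j$ is smooth, and hence so is $\mu$.

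(b)$\Rightarrow$(a). If (a) fails, the semialgebraic cone $\{\kappa=0\}$ has interior points, and among them is a unit vector $\xi_0$ on a principal orbit. Let $H=G_{\xi_0}$, and let $\Omega$ be a small open cap around $\xi_0$ in the unit sphere of $N_{\xi_0}$. Then $G/H\times\Omega\to S^{n-1}$ is an open embedding. For $\xi\in\Omega$, choose semialgebraically a nonzero element of $\Q_\xi^H$ vanishing on $X_\xi$. This choice is smooth on a nonempty open subset of $\Omega$. Cutting it off and extending it equivariantly, we obtain a nonzero smooth equivariant map $b:S^{n-1}\to\Q$ such that $b(\xi)$ lies in $\Q_\xi$ and vanishes on $X_\xi$ for all $\xi$. Define $a_0$ by
\[
\hat a_0(\xi)=(1-\psi(\xi))\,|\xi|^{-n-1}\,b(\xi/|\xi|),
\]
where $\psi\in C_c^\infty(\R^n)$ is radial and equal to $1$ near $0$. The derivatives of $\hat a_0$ of order $l$ are $O(|\xi|^{-n-1-l})$. Hence $a_0$ is continuous and $(1-\psi)a_0$ is a Schwartz function. The symbol of the invariant valuation $\mu_{\psi a_0}$ therefore differs from $\hat a_0(\xi)(E)$ by a rapidly decreasing term. It decreases rapidly on the flags with $E\in X$, but not on all flags. By Corollary \ref{cor:u}(3), (b) fails.

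We turn to supports. One implication is contained in \eqref{eq:supp}. Assume (a), and let $\supp\mu|_F\subset\pi_FK$ for $F\in\E$. By invariance and \eqref{eq:supp}, $\supp\phi_{\mu,E}\subset\pi_EK$ for every $E\in X$. Let $\eta$ be a unit vector with $\kappa(\eta)>0$. On $\Q_\eta^{G_\eta}$, evaluation at any element of $\Gr_\eta$ is a linear combination of evaluations at finitely many $E_i\in X_\eta$. So \eqref{eq:u1} gives constants $\gamma_{ij}$ with
\[
\hat u_j(t\eta)=t^2\sum_i\gamma_{ij}\,\hat\phi_{\mu,E_i}(t\eta)\qquad\text{for all }t\in\R.
\]
Hence the pushforward of $u_j$ under $(\eta,\cdot)$ is supported in the interval $\{(\eta,x):x\in K\}$. This holds for a dense set of $\eta$. Convolve $u_j$ with a mollifier supported in the closed ball $B_\delta$. By continuity, the resulting test function has integral zero over every hyperplane disjoint from $K+B_\delta$. By the support theorem for the Radon transform \cite[Chapter I, \S2]{Helgason}, it vanishes outside $K+B_\delta$. Letting $\delta\to0$ gives $\supp u_j\subset K$, and Corollary \ref{cor:u}(1) completes the proof.
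\end{proof}

\section{Subspaces and orbits}\label{sec:orbits}

By Lemma \ref{lem:norming}, the translates of a norming family have to pass through every point in sufficiently many directions. Subspaces that merely meet every orbit were studied by An and Djokovi\'c \cite{AD}. If an orbit has codimension at most $m$, then transversality provides suitable $m$-dimensional subspaces in a neighborhood of it. The difficulty lies in the orbits of larger codimension, which a point may approach on several scales at once.

\subsection{Approximation of flags}

Fix $0<\epsilon<1$. We say that $F\in\Gr_m$ \emph{catches} the unit flag $(\xi,E)$ if there is $g\in G$ with
\[
g\xi\in F\qquad\text{and}\qquad\|\pi_{F^\perp}|_{gE}\|<\epsilon.
\]
Note that the first condition is exact, so that the set of flags caught by $F$ need not be open.

\begin{proposition}\label{prop:catch}
If $k\le m\le n$ and $m\ge m_k(G)$, then there are finitely many elements of $\Gr_m$ that together catch all unit flags.
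\end{proposition}

\begin{proof}
Otherwise there is an ultrafilter $\mathcal U$ on the set of unit flags that contains, for each $F\in\Gr_m$, the set of flags not caught by $F$. We regard $(\xi,E)$ as a variable flag. All limits are taken along $\mathcal U$, and statements about variable quantities are understood to hold on a set belonging to $\mathcal U$. Every variable quantity with values in a compact space has a limit. In particular, $(\xi,E)\to(\xi_0,E_0)$. We obtain a contradiction by finding a fixed $F$ that catches $(\xi,E)$.

Fix an inner product on $\g$. A \emph{stage} consists of the following data: a fixed orthogonal decomposition $\R^n=A\oplus T\oplus W$; a fixed closed subgroup $L\subset G$, with Lie algebra $\lie$, which fixes $A$ pointwise and preserves $W$; and variable elements $g\in G$, $a\in A$, $w\in W$ with $g\to1$ and $g\xi=a+w$. We require that
\begin{enumerate}
\item[(i)] $\dim A+k\le m$,
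\item[(ii)] $\g_a=\lie$ and $\g a\to T$,
\item[(iii)] $|w|\,|Z|=o(|Za|)$, uniformly in $Z\in\lie^\perp\subset\g$.
\end{enumerate}
The choice $A=T=0$, $L=G$, $g=1$ defines a stage. Take a stage for which $\dim A$ is maximal. If $w=0$, then any $F\in\Gr_m$ containing $A+E_0$ catches $(\xi,E)$, and such an $F$ exists by (i). So we may assume that $w\ne0$. Let $\zeta=\lim w/|w|\in W$.

\emph{Step 1: Passing to the next scale.} The map $L\times(W\cap(\lie\zeta)^\perp)\to W$ given by the action is a submersion at $(1,\zeta)$. After multiplying $g$ from the left by elements of $L$ tending to $1$, we may therefore assume that $w\perp\lie\zeta$. This changes neither $a$ nor $|w|$. Put
\[
A'=A\oplus\R\zeta,\qquad T'=T\oplus\lie\zeta,\qquad W'=(A'\oplus T')^\perp,\qquad L'=L_\zeta.
\]
Write $w=\rho\zeta+w'$ with $w'\in W'$, and set $a'=a+\rho\zeta$. Then $\rho/|w|\to1$ and $w'=o(\rho)$. The group $L'$ fixes $A'$ pointwise and preserves $W'$.

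We claim that the primed data satisfy (ii) and (iii). Every element of $(\lie')^\perp$ has the form $Z+Y$ with $Z\in\lie^\perp$ and $Y\in\lie\cap(\lie')^\perp$. By (iii),
\begin{equation}\label{eq:scale}
(Z+Y)a'=Za+\rho Y\zeta+\rho Z\zeta=Za+\rho Y\zeta+o(|Za|).
\end{equation}
Here $Za\in\g a\to T$, while $Y\zeta\perp T$. Using (iii) once more, we find a fixed $\gamma>0$ with
\[
|(Z+Y)a'|\ge\tfrac12\big(|Za|+\rho|Y\zeta|\big)\ge\gamma\rho\,|Z+Y|.
\]
This shows that $\g_{a'}=\lie'$. It also gives (iii), because $w'=o(\rho)$. Moreover, \eqref{eq:scale} exhibits $\g a'$ as the image of $\g a\oplus\lie\zeta$ under a linear map that differs from the inclusion by $o(1)$. Thus $\g a'\to T'$, and the claim follows.

\emph{Step 2: The choice of $F$.} By maximality, the primed data violate (i), that is, $\dim A'+k>m$. The orthogonal projection onto $N_{a'}$ commutes with $\g_{a'}=\lie'$, which annihilates $A'$. It is injective on $A'$ because $\g a'\to T'\perp A'$. Hence $s(a')\ge\dim A'$, and so $s(a')+k>m$. The hypothesis $m\ge m_k(G)$ now forces
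\[
n-\dim T'=c(a')\le m.
\]
As $T'\perp A'$, the subspaces $F$ with $F+T'=\R^n$ are therefore dense among all $F\in\Gr_m$ containing $A'$. Furthermore, $\xi_0=\lim(a'+w')$ lies in $A'\cap E_0$, so that $\dim(A'+E_0)\le\dim A+k\le m$. We can thus fix $F\in\Gr_m$ with
\[
A'\subset F,\qquad F+T'=\R^n,\qquad\|\pi_{F^\perp}|_{E_0}\|<\epsilon/2.
\]

\emph{Step 3: Moving $\xi$ into $F$.} Fix linear maps $\tau:F^\perp\to T$ and $Y:F^\perp\to\lie$ such that $\pi_{F^\perp}(\tau(y)+Y(y)\zeta)=y$. Define a variable linear map $Z:F^\perp\to\lie^\perp$ by $Z(y)a=\rho\,\pi_{\g a}\tau(y)$. Then $Z\to0$ by (iii). Since $a\in F$ is fixed by $L$,
\begin{align*}
\Phi(y)&:=\rho^{-1}\pi_{F^\perp}\big(e^{Z(y)}e^{Y(y)}g\xi\big)\\
&=\pi_{F^\perp}\Big(\int_0^1e^{tZ(y)}\pi_{\g a}\tau(y)\,dt+e^{Z(y)}e^{Y(y)}\frac w\rho\Big).
\end{align*}
Uniformly on bounded sets, this converges to the fixed map $y\mapsto\pi_{F^\perp}(\tau(y)+e^{Y(y)}\zeta)$, which equals $y+O(|y|^2)$ because $\zeta\in F$. Choose $\delta>0$ so small that, for $|y|\le\delta$, this error term is at most $\delta/2$ and $\|e^{Y(y)}-1\|<\epsilon/4$. Then $y\mapsto y-\Phi(y)$ maps the closed ball of radius $\delta$ into itself. By Brouwer's theorem, $\Phi$ has a zero $y$ in this ball. The element $g'=e^{Z(y)}e^{Y(y)}g$ satisfies $g'\xi\in F$ and $\|\pi_{F^\perp}|_{g'E}\|\le3\epsilon/4+o(1)$. So $F$ catches $(\xi,E)$, a contradiction.
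\end{proof}

\subsection{An obstruction near singular orbits}

\begin{proposition}\label{prop:obstruction}
If $k\le m<m_k(G)$, then $\inf\kappa=0$ for every finite family $\E\subset\Gr_m$.
\end{proposition}

\begin{proof}
Suppose that $\inf\kappa>0$. Choose $x$ with $m<c(x)$ and $m<s+k$, where $s=s(x)$. Then $s\ge1$. The space $B=\{v\in N_x:\g_xv=0\}$ is $G_x$-invariant and contains $x$. Let $D$ be a small open ball in $B$ with center $x$. By the slice theorem, $S=GD$ is an embedded submanifold of $\R^n$ of codimension $c(x)-s$, every orbit in $S$ has codimension $s$ in $S$, and $G\times D\to S$ is a submersion.

The semialgebraic sets $F\cap S$, $F\in\E$, are finite unions of submanifolds. By parametric transversality, there is $y\in D\setminus\{0\}$ whose orbit is transversal within $S$ to all of these submanifolds. Consequently:
\begin{itemize}
\item[$(*)$] If a $G$-translate $F$ of a member of $\E$ contains $y$, then $F\cap S$ contains a submanifold $M$ through $y$ of dimension at least $s$.
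\end{itemize}
Such a translate exists because $\kappa(y)>0$. Hence $j:=m-s$ satisfies
\[
0\le j\le k-1,\qquad j\le c(x)-s-1.
\]
Fix a unit vector $v\perp T_yS$ and let $W=(T_yS+\R v)^\perp$, so that $\dim W\ge j$. Let $Q(E)$ be the coefficient of $t^j$ in
\[
\det(\Id_E+t\,\pi_E\pi_W|_E)=\big(\Lambda^k(\Id+t\pi_W)e_E,e_E\big).
\]
Then $Q\in\Q$ and $Q\ge0$. Moreover, $Q(E)>0$ if and only if $\pi_W|_E$ has rank at least $j$. In particular, $Q$ does not vanish identically on $\Gr_y$.

For small $\delta>0$, the unique point of $S$ nearest to $\xi_\delta=y+\delta v$ is $y$. Thus $G_{\xi_\delta}$ fixes $y$ and $v$, and so it preserves $W$ and $Q$. Since $\inf\kappa>0$, there are $E_\delta\in X_{\xi_\delta}$ for which $Q(E_\delta)$ is bounded away from $0$. Pass to a sequence $\delta\to0$ along which $E_\delta\to E$ and $g_\delta E_\delta\subset F$, where $g_\delta\to1$ in $G$ and $F$ is a fixed translate of a member of $\E$. Then $y\in E\subset F$ and $Q(E)>0$. Hence
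\begin{equation}\label{eq:rank}
\operatorname{rank}\pi_W|_F\ge m-s.
\end{equation}

Let $M$ be as in $(*)$. The points $x_\delta=g_\delta\xi_\delta\in F$ tend to $y$ and have distance $\delta$ from $S$. Let $z_\delta$ be a point of $M$ nearest to $x_\delta$, so that $r_\delta:=|x_\delta-z_\delta|\ge\delta$. Along a subsequence,
\[
\frac{x_\delta-z_\delta}{r_\delta}=\frac{g_\delta y-z_\delta}{r_\delta}+\frac\delta{r_\delta}\,g_\delta v
\]
converges to a unit vector $u\in F$ orthogonal to $T_yM$. The second summand is bounded and accumulates only in $\R v$. The first is therefore bounded as well. It accumulates only in $T_yS$, since $g_\delta y$ and $z_\delta$ are points of $S$ tending to $y$. Thus $u\perp W$. The kernel of $\pi_W|_F$ now contains $T_yM\oplus\R u$, which has dimension at least $s+1$. This contradicts \eqref{eq:rank}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

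\subsection{Determining and norming families}

Fix a unit vector $\xi_0$ on a principal orbit, let $H=G_{\xi_0}$, and set
\begin{equation}\label{eq:r}
r_k(G):=\dim\Q_{\xi_0}^H.
\end{equation}
The space $\Q_{\xi_0}$ is isomorphic to the degree two part of the Pl\"ucker coordinate ring of $\Gr_{k-1}(\C^{n-1})$, whose dimension is $\frac1n\binom nk\binom n{k-1}$.

\begin{proof}[Proof of Theorem \ref{main:m}]
1. Let $m<c_G$ and let $\E\subset\Gr_m$ be finite. The maps $G\times F\to\R^n$, $F\in\E$, have rank at most $n-c_G+m<n$. The union of their images is therefore a semialgebraic cone of dimension less than $n$, and a real polynomial $p\ne0$ vanishes on it. Average $p^2$ over $G$ and take a nonzero homogeneous component. This is an element of some $\mathcal P_d$, independent of $E$, which shows by Lemma \ref{lem:poly} that $\E$ is not determining.

Now let $m\ge c_G$ and $r=r_k(G)$. Choose $E_1,\dots,E_r\in\Gr_{\xi_0}$ such that the evaluations at these spaces form a basis of the dual of $\Q_{\xi_0}^H$, and choose $F_i\in\Gr_m$ containing $E_i$. The condition on the $E_i$ is open. Since $\xi_0\perp\g\xi_0$ and $m\ge c(\xi_0)$, we may perturb the pairs $E_i\subset F_i$ by small rotations fixing $\xi_0$ so that $F_i+\g\xi_0=\R^n$. Let $\E=\{F_1,\dots,F_r\}$.

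The map $G\times F_i\to\R^n$ is a submersion at $(1,\xi_0)$. Thus, as $\xi\to\xi_0$, we can write $\xi=g_ix_i$ with $g_i\to1$ and $x_i\to\xi_0$ in $F_i$. The spaces $g_i(\R x_i+(E_i\cap\xi_0^\perp))$ belong to $X_\xi$ and converge to $E_i$. We claim that $X_\xi$ is separating for all $\xi\in N_{\xi_0}$ close to $\xi_0$. Indeed, $H$ fixes $N_{\xi_0}$ pointwise. If the claim were false, the compactness of \eqref{eq:compact} would produce in the limit a nonzero element of $\Q_{\xi_0}^H$ vanishing at $E_1,\dots,E_r$, which is impossible. By $G$-invariance, $X_\xi$ is separating for all $\xi$ in an open subset of $\R^n$. Now \eqref{eq:kappa} and Corollary \ref{cor:u}(2) show that $\E$ is determining.

For $(h_1,\dots,h_r)\in\SO(n)^r$, consider the linear map that sends $P\in\mathcal P_d$ to the tuple of functions $(\xi,E)\mapsto P(h_i\xi,h_iE)$ on the flags in $F_i$. It depends polynomially on the $h_i$, and by Lemma \ref{lem:poly} it is injective at the identity. Hence it is injective outside a null set. Taking the union of these null sets over $d$, we see from Lemma \ref{lem:poly} that almost every $r$-tuple in $\Gr_m$ is determining.

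2. Necessity follows from Proposition \ref{prop:obstruction} and Lemma \ref{lem:norming}. For sufficiency, take the family from Proposition \ref{prop:catch}. If $F$ catches $(\xi,E)$ by means of $g$, then $E'=g^{-1}\pi_F(gE)$ belongs to $X_\xi$ and satisfies $\|\pi_{E'}-\pi_E\|<\epsilon$. The functions $Q$ occurring in the compact set \eqref{eq:compact} have a common Lipschitz constant $C_{n,k}$ for this metric. Hence $\kappa\ge1-C_{n,k}\epsilon$. Since $\epsilon$ is arbitrary, Lemma \ref{lem:norming} gives the claim.
\end{proof}

For $m=k$, the case $d=0$ of Lemma \ref{lem:poly} shows that at least $\dim\Q^G$ subspaces are needed. The number $r_k(G)$ can also be necessary. Let $n$ be even, let $G=\U(1)$ act on $\C^{n/2}$ by scalars, and let $m=k=n-1$. The Zariski closure of the orbit of a hyperplane is a pencil, and exactly one member of the pencil passes through a generic point. By Theorem \ref{main:criterion}(1), at least $\dim\Q_\xi=r_k(G)=\binom n2$ hyperplanes are required.

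\subsection{Uniform bounds for the densities}

\begin{proof}[Proof of Theorem \ref{main:k}]
Part 1 is the case $m=k$ of Theorem \ref{main:m}(1). For part 2, note that $s(x)\ge1$ for $x\ne0$, because $x\in N_x$. So $m_k(G)\le k$ implies $c(x)\le k$ for all $x\ne0$. Conversely, the latter condition and $k<n$ imply $s(0)=0$, and hence $m_k(G)\le k$. It remains to prove part 3.

\emph{Transitive groups.} For $k=1$ a single line suffices, so let $k\ge2$. Let $\mathcal S$ be the span of the restrictions of all spaces $\mathcal P_d$ to the unit flags. By transitivity, an element of $\mathcal S$ is determined by its values on $\{\xi_0\}\times\Gr_{\xi_0}$, so $\mathcal S$ is finite dimensional. Hence there is $l_0$ such that $P(\cdot,E)$ is a sum of spherical harmonics of degree at most $l_0$ for all $P\in\mathcal S$ and $E\in\Gr_k$. Moreover, if $\mu$ is invariant and $\rho\ge0$, then $(\theta,E)\mapsto\hat\mu(\rho\theta,E)$ belongs to $\mathcal S$ by \eqref{eq:Taylor}.

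For a function $f$ on $E$, let $f^{(l)}$ be obtained by projecting, on each sphere around $0$, to the spherical harmonics of degree $l$. The functionals $P\mapsto P(\cdot,E)^{(l)}(\theta)$, indexed by unit flags $(\theta,E)$, form a bounded subset of the dual of $\mathcal S$. Choose finitely many unit flags $(\theta_i,E_i)$ whose functionals have the same span as this set, for each $l\le l_0$. Then there are bounded coefficients $\gamma_{l,i}(\theta,E)$ such that
\begin{equation}\label{eq:harmonic}
\hat\phi_{\mu,E}^{(l)}(\rho\theta)=\sum_i\gamma_{l,i}(\theta,E)\,\hat\phi^{(l)}_{\mu,E_i}(\rho\theta_i)
\end{equation}
for all invariant $\mu$ and all $\rho\ge0$. For a Schwartz function $f$ on $E$, Fourier inversion and the Funk--Hecke formula give
\[
f^{(l)}(t\theta)=\int_0^\infty j_l(t\rho)\,\hat f^{(l)}(\rho\theta)\,\rho^{k-1}d\rho,
\]
with a kernel $j_l$ depending only on $k$ and $l$. Apply this to the convolutions of the densities with a Gaussian, and let its variance tend to zero. It follows that \eqref{eq:harmonic} holds with $\phi$ in place of $\hat\phi$, and that $\phi_{\mu,E}^{(l)}=0$ for $l>l_0$. Each map $f\mapsto f^{(l)}$ is bounded in the supremum norm, so summing over $l\le l_0$ gives \eqref{eq:sup}.

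\emph{Non-transitive groups.} Suppose that \eqref{eq:sup} holds and that $G$ is not transitive, so that $c_G\ge2$. By Sard's theorem, the maps $G\times E_i\to\R^n$ have a common regular value $\xi\ne0$. Its orbit $O$ has codimension $c\ge2$ and is transversal to $E_1,\dots,E_r$. Choose a unit vector $\nu\in N_\xi\cap\xi^\perp$ and a space $E_0\in\Gr_\xi$ orthogonal to $\nu$. For $R>0$, the invariant function
\[
h(\eta)=\tfrac12|\eta|^2+\tfrac R2\dist(\eta,O)^2
\]
is smooth near $O$. At $\eta\in O$, it has gradient $\eta$ and Hessian $\Id+R\pi_{N_\eta}$. Let $h_i=h|_{E_i}$. For $i\ge1$ and $\eta\in O\cap E_i$ the map $\pi_{N_\eta}|_{E_i}$ has rank $c$, whereas $\pi_{N_\xi}|_{E_0}$ has rank at most $c-1$. By compactness, there is $\gamma>0$, independent of $R$, with
\begin{equation}\label{eq:Hess}
\det D^2h_i>\gamma R^c\ \text{ on }O\cap E_i\quad(i\ge1),\qquad\det D^2h_0(\xi)\le(1+R)^{c-1}.
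\end{equation}
For each $i\ge0$, the map $\nabla h_i$ is the identity on the compact set $O\cap E_i$ and a local diffeomorphism at each of its points. So it is a diffeomorphism on a neighborhood $U_i$ of this set in $E_i$. For $i\ge1$ we may assume that the first inequality in \eqref{eq:Hess} holds on $U_i$. Choose an invariant smooth function $0\le b\le1$, equal to $1$ on $O$ and supported so close to $O$ that $\supp b\cap E_i\subset U_i$ for all $i$.

Let $a_\lambda$ be the invariant Schwartz function with $\hat a_\lambda=be^{i\lambda h}$, and for $x\in E_i$ put
\[
\phi_{\lambda,i}(x)=\int_{E_i^\perp}a_\lambda(x+y)\,dy=(2\pi)^{-k}\int_{E_i}e^{i(\lambda h_i(\eta)+(x,\eta))}\,b(\eta)\,d\eta.
\]
Apply \eqref{eq:sup} to $\mu_a$, where $a$ is the product of $a_\lambda$ with a radial cutoff function, and let the cutoff tend to $1$. By \eqref{eq:mua}, this gives $\|\phi_{\lambda,0}\|_\infty\le C\max_{i\ge1}\|\phi_{\lambda,i}\|_\infty$. For every $x$, the phase has at most one critical point in $U_i$, and this point is nondegenerate. We use stationary phase with the parameter $x/\lambda$ in a compact set, and integration by parts when $x/\lambda$ is large \cite[Section 7.7]{Hormander}. The result is
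\[
\lim_{\lambda\to\infty}(2\pi\lambda)^{k/2}\|\phi_{\lambda,i}\|_\infty=\sup_{U_i}\ b\,|\det D^2h_i|^{-1/2},
\]
where the supremum is $0$ if $U_i$ is empty. Together with \eqref{eq:Hess}, this yields $(1+R)^{-(c-1)/2}\le C(\gamma R^c)^{-1/2}$, which is false for large $R$.
\end{proof}

\subsection{The unitary group}

From now on the ambient space is $\C^n$ and $G=\U(n)$. For $0\le k\le2n$ we denote the space $\Q^{\U(n)}$ in degree $k$ by $\mathcal T_{n,k}$. The following fact is implicit in \cite{BF}.

\begin{lemma}\label{lem:T}
The space $\mathcal T_{n,k}$ has dimension $d_{n,k}$ and is spanned by the coefficients of $p_E$.
\end{lemma}

\begin{proof}
The coefficients of $p_E(t)=(\Lambda^k(\Id+tJ)e_E,e_E)$ belong to $\mathcal T_{n,k}$. They span a space of dimension at least $d_{n,k}$, because the polynomials $p_{E_{k,q}}=(1+t^2)^q$ are linearly independent. For the upper bound we may assume $0<k<2n$. Let $\psi\ge0$ be a nonzero radial test function, let $Q\in\mathcal T_{n,k}$, and write $h_K$ for the support function of a convex body $K$. Then $K\mapsto\mu_{\psi Q}(h_K)$ belongs to $\Val_k(\C^n)^{\U(n)}$. By \eqref{eq:mua}, its value at $K\subset E\in\Gr_k$ is $Q(E)\vol_k(K)\int_{E^\perp}\psi$. Thus $\mathcal T_{n,k}$ embeds into $\Val_k(\C^n)^{\U(n)}$, which has dimension $d_{n,k}$ by \cite{Alesker01}, see also \cite[Theorem 3.2]{BF}.
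\end{proof}

\begin{lemma}\label{lem:AB}
Let $|\xi|=1$. The restrictions to $\Gr_\xi$ of the $G_\xi$-invariant elements of $\Q$ are precisely the functions
\[
E\mapsto A(E)+B(E\cap\xi^\perp),\qquad A\in\mathcal T_{n,k},\quad B\in\mathcal T_{n,k-1}.
\]
Such a function is zero if and only if $A$ and $-B$ are the same constant.
\end{lemma}

\begin{proof}
The function
\begin{equation}\label{eq:P2}
(\eta,E)\mapsto|\eta|^2A(E)+B(\iota_\eta e_E),
\end{equation}
where $\iota_\eta$ denotes contraction, belongs to $\mathcal P_2$ and restricts to the given one at $\eta=\xi$. If this restriction vanishes, then by transitivity $A(E)+B(E')=0$ whenever $E'$ is a hyperplane in $E$. Any two elements of $\Gr_k$ are joined by a chain in which neighbors share a hyperplane, so $A$ and $-B$ are the same constant. The given functions thus form a space of dimension
\[
d_{n,k}+d_{n,k-1}-1=\min(k,2n-k+1).
\]
On the other hand, for $E\in\Gr_\xi$ we have $e_E=\xi\wedge(J\xi\wedge\alpha+\beta)$, where $\alpha$ and $\beta$ are simple multivectors of degrees $k-2$ and $k-1$ in $(\C\xi)^\perp\cong\C^{n-1}$. By averaging, a $G_\xi$-invariant element of $\Q$ is given by a quadratic form that is invariant under $G_\xi=\U(n-1)$. Since $-1\in\U(n-1)$, this form has no terms mixing $\alpha$ and $\beta$. Lemma \ref{lem:T} now gives
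\[
\dim\Q_\xi^{G_\xi}\le d_{n-1,k-2}+d_{n-1,k-1}=\min(k,2n-k+1),
\]
where $d_{n-1,-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:unitary}]
1. By Lemma \ref{lem:AB} and transitivity, the following condition is equivalent to $X_\xi$ being separating for one, and then for every, $\xi\ne0$:
\begin{itemize}
\item[$(**)$] If $A(E)+B(E')=0$ for all $E'\subset E\subset F\in\E$, then $A$ and $-B$ are the same constant.
\end{itemize}
If $(**)$ holds, then $\E$ is determining by Theorem \ref{main:criterion}(1). If it fails, then \eqref{eq:P2} and Lemma \ref{lem:poly} show that $\E$ is not determining. By Lemma \ref{lem:T}, $\mathcal T_{n,k}$ is the dual of the span of all $p_E$, and $\mathcal T_{n,k-1}$ is the dual of the span of all $tp_{E'}$. The former polynomials are even and the latter are odd. Hence $(**)$ says that the polynomials in the statement span a space of dimension $d_{n,k}+d_{n,k-1}-1$. For a finite determining family, $\kappa$ is a positive constant, so the family is norming by Lemma \ref{lem:norming}.

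2. This follows from Lemmas \ref{lem:poly} and \ref{lem:T}, since $\mathcal P_0=\mathcal T_{n,k}$.

3. For a subspace $F$, let $e(F)$ be the number of distinct eigenvalues $\lambda\in[0,1]$ of $-J_F^2$. Let $\nu\in F$ be a unit vector with components $\nu_\lambda$ in the eigenspaces. Cramer's rule gives
\begin{equation}\label{eq:Cramer}
p_{F\cap\nu^\perp}(t)=p_F(t)\,\big((\Id+tJ_F)^{-1}\nu,\nu\big)=p_F(t)\sum_\lambda\frac{|\nu_\lambda|^2}{1+\lambda t^2}.
\end{equation}
So the polynomials associated with the hyperplanes in $F$ span a space of dimension $e(F)$. If $\dim F=k+1$, it follows that $e(F)\le d_{n,k}$, with equality if and only if no nonzero $A\in\mathcal T_{n,k}$ vanishes on $\Gr_k(F)$. In particular, equality is necessary for $(**)$.

Assume that $e(F)=d_{n,k}$, and let $A(E)+B(E')=0$ for all $E'\subset E\subset F$. Any two hyperplanes in $F$ share some $E'$, so $A$ is constant on $\Gr_k(F)$, and hence constant. We may thus assume that $A=0$, and we have to show that $B=0$. Take $E=F\cap\nu^\perp$ with all $\nu_\lambda\ne0$. The function $\sum_\lambda|\nu_\lambda|^2/(x-\lambda)$ has a zero between any two consecutive eigenvalues. Substituting $t^2=-1/x$ in \eqref{eq:Cramer}, we see that $-J_E^2$ has $d_{n,k}-1$ distinct eigenvalues in $(0,1)$. In addition, it has the eigenvalue $0$ if $k$ is odd, and the eigenvalue $1$ if $k>n$. In each case this count gives $e(E)\ge d_{n,k-1}$. As $B$ vanishes on $\Gr_{k-1}(E)$, the previous paragraph, applied in degree $k-1$, shows that $B=0$.

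The condition $e(F)\ge d_{n,k}$ is Zariski open, so it remains to give one example. Let $l=\max(0,k+1-n)$ and $r=k+1-2l$, so that $l+r\le n$. Take $F=\C^l\oplus F'$, where $F'\subset\C^r$ is the sum of $\lfloor r/2\rfloor$ real planes lying in orthogonal copies of $\C^2$ and having distinct K\"ahler angles in $(0,\pi/2)$, together with a real line in the remaining copy of $\C$ if $r$ is odd. Then $e(F)=\lceil r/2\rceil+\min(l,1)=d_{n,k}$.
\end{proof}

Theorem \ref{thm:Knoerr} is the special case $\E=\{E_{k,q}\}_q$ of part 1. Indeed, $E_{k,q}$ contains unitary images of $E_{k-1,q-1}$ and $E_{k-1,q}$ whenever these are defined. Under the assumption in $(**)$, the functions $A$ and $-B$ therefore take one common value on all spaces $E_{k,q}$ and $E_{k-1,q}$. By the proof of Lemma \ref{lem:T}, these values determine $A$ and $B$.

\end{document}
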